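\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\MM}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\Cc}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\y}{\mathbf y}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\srk}{srk}
\DeclareMathOperator{\diam}{diam}

\title{The sum-rank Anticode Bound without linearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Anticode Bound limits the size of a linear sum-rank metric code in terms of the ranks of its codewords. We extend the bound, and the classification of the codes attaining it, to non-linear codes. The extension holds for matrices of different sizes under one numerical condition, which is also necessary when all matrices have the same number of rows. In that case we decide, for each diameter, whether linear anticodes are the largest ones and whether they are the only ones. For all remaining parameters, we determine the size of the largest anticode up to a factor polynomial in the number of blocks, provided that no block is a binary square block of order at least three.
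\end{abstract}

\section*{Introduction}

Let $\MM=\F_q^{m_1\times n_1}\times\dots\times\F_q^{m_\ell\times n_\ell}$, with $m_1\geq\dots\geq m_\ell$ and $n_i\leq m_i$. Camps Moreno, Gorla, Landolina, Lorenzo Garc\'ia, Mart\'inez-Pe\~nas, and Salizzoni proved in \cite[Theorem 3.1]{CGLLMS} that every linear code $\Cc\subseteq\MM$ satisfies the Anticode Bound
\begin{equation}\label{AB}
\log_q|\Cc|\leq\max_{C,D\in\Cc}\ \sum_{i=1}^\ell m_i\rk(C_i-D_i).
\end{equation}
They classified the linear codes attaining it in \cite[Theorem 3.11]{CGLLMS}. Byrne, Gluesing-Luerssen, and Ravagnani \cite{BGRanti} independently obtained a weaker bound and the corresponding classification.

Inequality \eqref{AB} makes sense for any subset of $\MM$, and the Code-Anticode Bound uses anticodes that need not be linear. For $\ell=1$, linearity is not needed \cite{Del78}, and the extremal sets are known \cite{Tan}. In the Hamming metric, Ahlswede and Khachatrian \cite{AK} found the largest sets of each diameter. If $m_1=\dots=m_\ell$, then \eqref{AB} follows from the Code-Anticode Bound whenever suitable maximum sum-rank distance (MSRD) codes exist, for instance for $\ell\leq q-1$ by \cite{MP}. In general \eqref{AB} fails for non-linear codes. In \cite[Section 4]{BGRanti} it is shown that linear anticodes are larger than balls over large fields, and that the largest anticode may be neither linear nor a ball.

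In Theorem \ref{thm:AB} we prove \eqref{AB} for \emph{every subset} of $\MM$, as soon as
\begin{equation}\label{cond}
\sum_{i=1}^\ell\frac{q^{n_i}-1}{q-1}\,q^{-m_i}\leq1+q^{-m_\ell}.
\end{equation}
If \eqref{cond} is strict, then only translates of linear optimal anticodes attain the bound. Unlike in the linear case, some condition is unavoidable, and \eqref{cond} is the exact one when $m_1=\dots=m_\ell$. In that case Theorem \ref{thm:threshold} gives the exact condition for each single diameter, both for the bound and for the classification.

Theorem \ref{thm:all} covers the parameters for which \eqref{AB} fails. For fixed $q$ and bounded matrix sizes, it shows that the largest anticode of any diameter exceeds a product of a ball and full matrix spaces by a factor $O(\ell^{3/2})$ at most. In particular, it determines the exponential growth rate of the largest anticodes. There is one exception: each block $\F_2^{m\times m}$ with $m\geq3$ costs a further factor $4$. We do not obtain the exact maximum in this range.

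The proof of \eqref{AB} follows Delsarte's method \cite{Del73}, as applied to intersection problems in \cite{Moon,Wil,Fri}. For $m_1=\dots=m_\ell$, the numbers whose sign we need are, up to positive factors, those in the support distribution of an MSRD code, computed in \cite{BGRfund}. Fan \cite{Fan} recently reduced their non-negativity to a single inequality, and the non-negativity statement in Lemma \ref{lem:equal} should be credited to that work. The study of equality uses the notions of width and dual width from \cite{BGKM}. The block-by-block induction behind Theorem \ref{thm:all} is the standard one for inequalities such as Maurey's property $(\tau)$ \cite{Mau}. The main work there is the inequality for one block, Theorem \ref{thm:block}.

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:kernel} introduces the polynomial kernel on which all the proofs rest. In Section \ref{sec:AB} we prove the Anticode Bound and classify the codes attaining it. Section \ref{sec:block} contains the inequality for one block, and Section \ref{sec:all} applies it to arbitrary parameters.

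\section{Preliminaries and notation}\label{sec:prelim}

We keep $\MM$ as in the Introduction and let $[\ell]=\{1,\dots,\ell\}$. We write
$$n=\sum_{i=1}^\ell n_i,\qquad N=\sum_{i=1}^\ell m_in_i,\qquad Q_i=q^{m_i},\qquad\theta(a)=\frac{q^a-1}{q-1}.$$
When all the $m_i$ agree, and in particular when $\ell=1$, we write $m$ and $Q$ for $m_i$ and $Q_i$. There are $(q^m-1)\theta(a)$ matrices of rank one in $\F_q^{m\times a}$. The symbol $\E$ denotes a uniform average.

\begin{definition}
A \textbf{code} is any nonempty subset $\Cc\subseteq\MM$. For $C\in\MM$ let
$$\srk(C)=\sum_{i=1}^\ell\rk(C_i),\qquad w(C)=\sum_{i=1}^\ell m_i\rk(C_i).$$
The \textbf{diameter} of $\Cc$ is the maximum of $\srk(C-D)$ over $C,D\in\Cc$. Its \textbf{weighted diameter} $\diam_w(\Cc)$ is the maximum of $w(C-D)$. We denote by $\alpha(d)$ the largest size of a code of diameter at most $d$.
\end{definition}

An \textbf{optimal rank-metric anticode} is a linear subspace of $\F_q^{m\times n}$, $n\leq m$, of maximum rank $r$ and dimension $mr$, for some $r$. We use two known facts on the rank metric.

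\begin{theorem}[{\cite{Del78}, \cite[Theorem 3]{Tan}}]\label{thm:rank}
Let $0\leq r\leq n\leq m$.
\begin{enumerate}
\item There is a linear code in $\F_q^{m\times n}$ of dimension $mr$ whose dual contains no nonzero matrix of rank at most $r$.
\item A subset of $\F_q^{m\times n}$ of diameter at most $r$ has at most $q^{mr}$ elements. If it has exactly $q^{mr}$, then it is a translate of an optimal rank-metric anticode.
\end{enumerate}
\end{theorem}

Fix a nontrivial additive character $\chi$ of $\F_q$. The characters of $\MM$ are $\chi_B(C)=\chi\big(\sum_i\mathrm{tr}(B_iC_i^t)\big)$, for $B\in\MM$. For a code $\Cc$ we let $\widehat\Cc(B)=\sum_{C\in\Cc}\chi_B(C)$.

\section{A polynomial kernel}\label{sec:kernel}

We start with one block $\F_q^{m\times n}$. For $0\leq r\leq n$ and $A\in\F_q^{m\times n}$, let
$$\lambda_r(y)=\prod_{j=0}^{r-1}\frac{y-q^j}{Q-q^j},\qquad K_y(A)=\sum_{B\in\F_q^{m\times n}}\lambda_{\rk(B)}(y)\chi_B(A).$$
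The following is a form of Delsarte's MacWilliams identities \cite{Del78}.

\begin{lemma}\label{lem:kernel}
If $\rk(A)=r$, then
$$K_y(A)=y^{n-r}\prod_{j=0}^{r-1}\frac{Q-q^jy}{Q-q^j}.$$
In particular, the lowest term of $K_y(A)$ is a positive multiple of $y^{n-r}$. Moreover $K_1(A)=1$, $K_Q(0)=Q^n$, and $K_Q(A)=0$ for $A\neq0$.
\end{lemma}

\begin{proof}
Both sides have degree at most $n\leq m$, so it suffices to compare them at $y=q^s$ for $0\leq s\leq m$. Let $V\subseteq\F_q^m$ be a uniformly random subspace of dimension $s$. It contains a given subspace of dimension $k$ with probability $\lambda_k(q^s)$. Hence $K_{q^s}(A)$ is the expected sum of $\chi_B(A)$ over the matrices $B$ with columns in $V$. This sum is $q^{sn}$ if the columns of $A$ lie in $V^\perp$, and zero otherwise. Thus $K_{q^s}(A)=q^{sn}\lambda_r(q^{m-s})$, as required.
\end{proof}

We return to $\MM$. Let $\y=(y_1,\dots,y_\ell)$, where $y_i$ is given degree $m_i$. Using in each factor the parameters of the corresponding block, set
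$$\Lambda_B(\y)=\prod_{i=1}^\ell\lambda_{\rk(B_i)}(y_i),\qquad K_\y(C)=\prod_{i=1}^\ell K_{y_i}(C_i)=\sum_{B\in\MM}\Lambda_B(\y)\chi_B(C).$$
Let $L_t$ be the linear form on polynomials which sends each monomial of degree $k$ to $\max\{q^{k-t}-1,0\}$. Put $\omega_t(B)=L_t(\Lambda_B)$. As $\Lambda_B$ has degree $w(B)$, we have $\omega_t(B)=0$ for $w(B)\leq t$.

\begin{proposition}\label{prop:identity}
Let $0\leq t\leq N$ and let $\Cc$ be a code with $\diam_w(\Cc)\leq N-t$. Then
$$|\Cc|\big(q^{N-t}-|\Cc|\big)=\sum_{w(B)>t}\omega_t(B)\,|\widehat\Cc(B)|^2.$$
\end{proposition}

\begin{proof}
Consider
\begin{equation}\label{P}
P(\y)=\sum_{C,D\in\Cc}K_\y(C-D)=\sum_{B\in\MM}|\widehat\Cc(B)|^2\Lambda_B(\y).
\end{equation}
By Lemma \ref{lem:kernel}, all monomials of $K_\y(C-D)$ have degree at least $N-w(C-D)\geq t$. Therefore
$$L_t(P)=q^{-t}P(Q_1,\dots,Q_\ell)-P(1,\dots,1)=q^{N-t}|\Cc|-|\Cc|^2.$$
We conclude by applying $L_t$ to the right-hand side of \eqref{P}.
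\end{proof}

\section{Anticode Bound and optimal non-linear anticodes}\label{sec:AB}

Proposition \ref{prop:identity} yields the Anticode Bound when the numbers $\omega_t(B)$ are non-negative. We first show that their strict positivity forces an extremal code to be a product.

\begin{proposition}\label{prop:equality}
Suppose that $\omega_t(B)>0$ whenever $w(B)>t$. If $\diam_w(\Cc)\leq N-t$ and $|\Cc|=q^{N-t}$, then $\Cc$ is a translate of a product of optimal rank-metric anticodes.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:identity}, $\widehat\Cc(B)=0$ for $w(B)>t$. So for $C\in\Cc$ the polynomial
$$P_C(\y)=\sum_{D\in\Cc}K_\y(C-D)=\sum_B\Lambda_B(\y)\chi_B(C)\overline{\widehat\Cc(B)}$$
has degree at most $t$. It has no terms of smaller degree, hence it is homogeneous. By Lemma \ref{lem:kernel}, it is a combination with positive coefficients of the monomials
\begin{equation}\label{monomials}
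\prod_{i=1}^\ell y_i^{n_i-\rk(C_i-D_i)},\qquad D\in\Cc,\quad w(C-D)=N-t.
\end{equation}

We show that $\Cc$ splits off its first block. The argument does not use the order of the blocks, so it applies to each of them and proves the statement. For $C\in\Cc$, consider the slice $S_C=\{A:(A,C_2,\dots,C_\ell)\in\Cc\}$. Let $\rho$ be the maximum of $\rk(B_1)$ over the $B$ with $\widehat\Cc(B)\neq0$.

By Fourier inversion, the indicator function of any slice is a combination of characters $\chi_{B_1}$ with $\rk(B_1)\leq\rho$. Let $\mathcal G$ be the code of dimension $m_1\rho$ from Theorem \ref{thm:rank}. Each nontrivial such character sums to zero on the cosets of $\mathcal G$. So $1\leq|S_C\cap(C_1+\mathcal G)|=Q_1^{\rho-n_1}|S_C|$, that is,
\begin{equation}\label{slices}
|S_C|\geq Q_1^{n_1-\rho}\quad\text{for all }C\in\Cc.
\end{equation}

By \eqref{P}, the coefficient of $y_1^\rho$ in $P(y_1,Q_2,\dots,Q_\ell)$ is positive. Since $P=\sum_CP_C$, by \eqref{monomials} there are $C,D\in\Cc$ with $w(C-D)=N-t$ and $\rk(C_1-D_1)=n_1-\rho$. Fix such a pair. The bound on the weighted diameter gives $\rk(A-A')\leq n_1-\rho$ for all $A\in S_C$ and $A'\in S_D$. Hence
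$$\sum_{A\in S_C,\,A'\in S_D}K_y(A-A')=\sum_{\rk(B_1)\leq\rho}\lambda_{\rk(B_1)}(y)\widehat{S_C}(B_1)\overline{\widehat{S_D}(B_1)}$$
is divisible by $y^\rho$ and involves no higher power of $y$. Evaluating at $y=1$, we see that it equals $|S_C||S_D|y^\rho$. Evaluating at $y=Q_1$, we get
$$Q_1^{n_1-\rho}|S_C\cap S_D|=|S_C||S_D|.$$
By \eqref{slices}, $S_C=S_D$. This set, which we call $S$, has $Q_1^{n_1-\rho}$ elements and diameter at most $n_1-\rho$. By Theorem \ref{thm:rank}, it is a translate of an optimal anticode.

Let $A\in S$ and $C'=(A,C_2,\dots,C_\ell)$. The polynomial $P_{C'}(y_1,Q_2,\dots,Q_\ell)$ is a constant multiple of $\sum_{A'\in S}K_{y_1}(A-A')$, so it is divisible by $y_1^\rho$. As $P_{C'}$ has non-negative coefficients, $y_1^\rho$ divides $P_{C'}$. Hence it divides
$$P_{C'}(y_1,1,\dots,1)=\sum_{E\in\Cc}K_{y_1}(A-E_1).$$
The lowest terms of the summands are positive and cannot cancel. Thus $\rk(A-E_1)\leq n_1-\rho$ for all $E\in\Cc$ and $A\in S$. Then $S\cup\{E_1\}$ has diameter at most $n_1-\rho$, and $E_1\in S$ by Theorem \ref{thm:rank}. Every slice is therefore contained in $S$, and equals $S$ by \eqref{slices}.
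\end{proof}

Next we compute $\omega_t(B)$. Let $s=w(B)-t>0$ and $u=\srk(B)-1$. List the pairs $(m_i,q^h)$, for $i\in[\ell]$ and $0\leq h<\rk(B_i)$, as $(\mu_0,c_0),\dots,(\mu_u,c_u)$, in any order with $c_0=1$. Put
$$p_j=c_jq^{-\mu_j},\qquad F_k=\sum_{J\subseteq[u],\ \sum_{j\in J}\mu_j\leq k}(-1)^{|J|}\prod_{j\in J}p_j.$$

\begin{lemma}\label{lem:omega}
The number $\omega_t(B)$ is a positive multiple of $\sum_{k=\max\{0,s-\mu_0\}}^{s-1}q^kF_k$.
\end{lemma}

\begin{proof}
We have $\sum_{k\geq0}(q^k-1)x^k=\frac{(q-1)x}{(1-x)(1-qx)}$. Expanding $\Lambda_B$, we find that $\omega_t(B)$ is a positive multiple of the coefficient of $x^s$ in
$$\frac{x\prod_{j=0}^u(1-c_jx^{\mu_j})}{(1-x)(1-qx)}=(x+\dots+x^{\mu_0})\sum_{k\geq0}q^kF_kx^k.$$
This coefficient is the sum in the statement.
\end{proof}

\begin{theorem}[Non-linear Anticode Bound]\label{thm:AB}
Assume that \eqref{cond} holds. Then every code $\Cc\subseteq\MM$ satisfies
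$$|\Cc|\leq q^{\diam_w(\Cc)}.$$
If \eqref{cond} is strict, then equality holds if and only if $\Cc$ is a translate of a product of optimal rank-metric anticodes. In particular, both statements hold for all matrix sizes if $\ell\leq q-1$.
\end{theorem}

\begin{proof}
Let $t=N-\diam_w(\Cc)$ and let $w(B)>t$. If $B_\ell\neq0$, choose $(\mu_0,c_0)$ from the last block. Whether or not $B_\ell=0$, we get
$$\sigma:=\sum_{j=1}^up_j\leq\sum_{i=1}^\ell\theta(n_i)q^{-m_i}-q^{-m_\ell}\leq1.$$
Write $F_k=G_0-G_1+G_2-\dots$, where $G_h\geq0$ collects the terms with $|J|=h$. The sets $J$ occurring in $F_k$ are closed under taking subsets, so $(h+1)G_{h+1}\leq\sigma G_h$. Hence the $G_h$ are non-increasing and $F_k\geq G_0-G_1\geq1-\sigma$. By Lemma \ref{lem:omega}, $\omega_t(B)\geq0$, with strict inequality if \eqref{cond} is strict. Now apply Propositions \ref{prop:identity} and \ref{prop:equality}.

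Translates of products of optimal anticodes clearly attain the bound. The last claim holds because each summand in \eqref{cond} is smaller than $1/(q-1)$.
\end{proof}

For the rest of the section, let $m_1=\dots=m_\ell=m$. For $0\leq k\leq n$ define
$$\beta(k)=\max\Big\{\sum_{i=1}^\ell\theta(u_i):0\leq u_i\leq n_i,\ \sum_{i=1}^\ell u_i=k\Big\}.$$
For the non-negativity in the next lemma, see \cite{Fan}. We give a proof since we also need strict positivity.

\begin{lemma}\label{lem:equal}
Let $1\leq\tau\leq n-2$ and $\srk(B)>\tau$. If $\beta(\tau+2)\leq Q+1$, then $\omega_{m\tau}(B)\geq0$. If $\beta(\tau+2)\leq Q$, then $\omega_{m\tau}(B)>0$.
\end{lemma}

\begin{proof}
Sort the blocks of $B$ by non-increasing rank. List $p_0,\dots,p_u$ block by block, increasingly within each block. For $\tau\leq v\leq u$ let
$$H_v=\sum_{h=0}^{v-\tau}(-1)^he_h(p_1,\dots,p_v),$$
where $e_h$ is the elementary symmetric polynomial. By Lemma \ref{lem:omega}, $\omega_{m\tau}(B)$ is a positive multiple of $H_u$. If $v-\tau$ is even, then $H_v\geq\prod_{j=1}^v(1-p_j)>0$ by the Bonferroni inequalities. So assume that $u-\tau$ is odd. We have $H_{\tau+1}=1-\sigma$, where
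$$\sigma=p_1+\dots+p_{\tau+1}\leq(\beta(\tau+2)-1)/Q.$$
Thus $H_{\tau+1}$ has the required sign.

Let $k=v-\tau$ be odd, with $v+2\leq u$. Writing $a=p_{v+1}$, $b=p_{v+2}$, and $e_h=e_h(p_1,\dots,p_v)$, one has
$$H_{v+2}=(1-a)(1-b)H_v+(1-a-b)e_{k+1}-e_{k+2}.$$
By induction it suffices to show that $e_{k+2}/e_{k+1}\leq1-a-b$. If $\tau=1$ this is clear, since $e_{k+2}=0$ and $a,b\leq1/2$.

Let $\tau\geq2$. The $e_h$ are log-concave, so $\frac{e_{h+2}+pe_{h+1}}{e_{h+1}+pe_h}\leq\frac{e_{h+1}}{e_h}$ for $p>0$. This says that the ratio $e_{v-\tau+2}/e_{v-\tau+1}$, evaluated at $p_1,\dots,p_v$, does not increase with $v$. Hence
$$\frac{e_{k+2}}{e_{k+1}}\leq\kappa:=\frac{e_3(p_1,\dots,p_{\tau+1})}{e_2(p_1,\dots,p_{\tau+1})}\leq\frac\sigma3\leq\frac13.$$
We are done if all $p_j\leq1/3$. Otherwise $q=2$ and the first block has rank $m$. Since $4\leq\beta(\tau+2)\leq Q+1$, we have $m\geq2$, so $a+b\leq3/4$. Let $p$ be the largest of $p_1,\dots,p_{\tau+1}$. Either $p=1/2$, or these numbers all come from the first block and $\sigma<1/2$. In both cases $\sigma-p\leq1/2$. If $e'_h$ denotes $e_h$ evaluated at the other $\tau$ numbers, then
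$$\kappa=\frac{e'_3+pe'_2}{e'_2+pe'_1}\leq\frac{e'_1}2\leq\frac14\leq1-a-b,$$
which completes the induction.
\end{proof}

\begin{theorem}\label{thm:threshold}
Let $m_1=\dots=m_\ell=m$ and $2\leq d<n$.
\begin{enumerate}
\item One has $\alpha(d)=q^{md}$ if and only if $\beta(n-d+2)\leq q^m+1$.
\item All the largest codes of diameter at most $d$ are translates of products of optimal rank-metric anticodes if and only if $\beta(n-d+2)\leq q^m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Products of optimal anticodes show that $\alpha(d)\geq Q^d$. Sufficiency in both statements follows from Lemma \ref{lem:equal} with $\tau=n-d$ and from Propositions \ref{prop:identity} and \ref{prop:equality}.

Conversely, let $u_1,\dots,u_\ell$ attain $\beta=\beta(n-d+2)$. Let $C_i'$ consist of the first $u_i$ columns of $C_i$, and let $\mathcal A=\{C\in\MM:\sum_i\rk(C'_i)\leq1\}$. Only $d-2$ columns are unrestricted, so $\mathcal A$ has diameter at most $d$. Moreover
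$$|\mathcal A|=Q^{d-2}\big(1+(Q-1)\beta\big).$$
This exceeds $Q^d$ if $\beta>Q+1$, whereas a product of optimal anticodes of diameter at most $d$ has at most $Q^d$ elements. If $\beta=Q+1$, then $|\mathcal A|=Q^d=\alpha(d)$. As $\mathcal A\neq\MM$ contains $0$ and spans $\MM$, it is not a translate of a linear space.
\end{proof}

\begin{remark}
For $m_1=\dots=m_\ell$, condition \eqref{cond} says that a ball of radius one has at most $q^{2m}$ elements. It is therefore necessary and sufficient for \eqref{AB} to hold for all codes. The sets $\mathcal A$ correspond to the Projective Sphere-Packing Bound of \cite{BGRfund}.
\end{remark}

\begin{example}
Let $\MM=(\F_q^{m\times m})^\ell$ with $m\geq2$, and let $2\leq d<m\ell$. As $\theta$ is convex, $\beta$ is attained by filling one block after the other. Filling $q-1$ blocks gives $Q-1$, one more column gives $Q$, and two more give $Q+q$. Hence $\alpha(d)=q^{md}$ if and only if $d>m(\ell-q+1)$, and in that case all the largest codes are translates of linear ones. In particular, the range $\ell\leq q-1$ in Theorem \ref{thm:AB} cannot be enlarged.
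\end{example}

\section{A product inequality in the rank metric}\label{sec:block}

In this section we consider one block $\F_q^{m\times n}$, with $n\leq m$. We call it \textbf{exceptional} if $q=2$ and $m=n\geq3$. For real $Y\geq1$ let
$$\Psi(Y)=\E_A\,Y^{n-2\rk(A)}.$$
A pair of real functions $\varphi,\psi$ on $\F_q^{m\times n}$ is \textbf{admissible} if $\varphi(A)+\psi(B)\leq n-\rk(A-B)$ for all $A,B$. Our goal is to bound
$$Z(Y)=\E_{A,B}\,Y^{2\varphi(A)+2\psi(B)}$$
for admissible pairs. The pair $\varphi=\psi=0$ has $Z=1$, and the pair $\varphi=\psi=n/2-\rk$ has $Z=\Psi^2$. We will show that one of these two is always optimal, if the block is not exceptional.

\begin{lemma}\label{lem:max}
Let $\varphi,\psi$ be an integer-valued admissible pair with $\max\varphi+\max\psi\leq n-1$. Let $\Omega\subseteq\mathbb C$ be a closed disc with real center $c$ and radius $R$, having $0$ and $1$ in its interior. Let $\nu_0,\dots,\nu_n$ be holomorphic near $\Omega$, with $|\nu_r|\leq1$ on $\partial\Omega$. Suppose that, for every $A$, the function
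$$\widetilde K_y(A)=\sum_B\nu_{\rk(B)}(y)\chi_B(A)$$
vanishes to order at least $\min\{n-\rk(A),n-1\}$ at $y=0$, and that its value at $y=1$ is a constant $\eta>0$. Then $Z(X)\leq\eta^{-2}$, where $X=R-c(c-1)/R>1$.
\end{lemma}

\begin{proof}
The M\"obius map $z(y)=Ry/(R^2-c^2+cy)$ sends $\Omega$ onto the closed unit disc, with $z(0)=0$ and $z(1)=1/X$. Let
$$h(y)=\E_{A,B}\,\big(X/z(y)\big)^{\varphi(A)+\psi(B)}\,\widetilde K_y(A-B).$$
By the vanishing assumption no summand has a pole at $0$, so $h$ is holomorphic near $\Omega$. Moreover $h(1)=\eta Z(X)$. For $y\in\partial\Omega$, put $f=(X/z(y))^\varphi$ and $g=(X/z(y))^\psi$. The Cauchy--Schwarz inequality and Parseval's identity give
$$|h(y)|=\Big|\sum_B\nu_{\rk(B)}(y)\,\E(f\chi_B)\,\E(g\overline{\chi_B})\Big|\leq\sqrt{\E|f|^2\,\E|g|^2}=\sqrt{Z(X)}.$$
By the maximum principle, $\eta Z(X)\leq\sqrt{Z(X)}$.
\end{proof}

We now choose the disc for a block which is not exceptional and has $n\geq2$. Let $u=n-1$ and $\Pi_r=\prod_{j=0}^{r-1}(Q-q^j)$. Let $c$ and $V$ be the mean and the variance of the numbers $1,q,\dots,q^{u-1}$, and set
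$$G=\Pi_u^{1/u},\qquad R^2=G^2-V,\qquad X=R-c(c-1)/R.$$
By the inequality of arithmetic and geometric means, $G\leq Q-c$. Let $N_1=(Q-1)\theta(n)$ be the number of matrices of rank one.

\begin{lemma}\label{lem:numbers}
One has $R^2>c^2$, and $(Y/X)^{n-1}\leq\Psi(Y)$ for all $Y\geq X$.
\end{lemma}

\begin{proof}
We have $\Psi(Y)\geq Y^{n-1}(Y+N_1/Y)/Q^n$, and $Y+N_1/Y$ increases for $Y^2\geq N_1$. So the second claim follows from
\begin{equation}\label{goal}
X^2\geq N_1\quad\text{and}\quad X^n(1+N_1/X^2)\geq Q^n.
\end{equation}
If $n=2$, then $c=1$ and $R=X=Q-1\geq q+1$. Both claims follow, since $(Q-1)(Q+q)\geq Q^2$.

Let $n\geq3$, $x=\theta(n)/Q$, and $\varepsilon=c/Q$. Since $q\geq3$ or $m>n$, we have
$$x\leq\frac12,\qquad uc=\theta(u)\leq\frac Q4,\qquad\frac{q^u}{q+1}\leq\frac Q{12}.$$
Moreover $c\leq Q/12$, except possibly if $q=2$ and $n=3$, where $c=3/2$ and $Q\geq16$. In all cases $\varepsilon\leq3/32$ and
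$$V+2c(c-1)=c\Big(\frac{q^u+1}{q+1}+c-2\Big)\leq\frac{\varepsilon Q^2}6.$$
We also have $\theta(n)/(nc)\geq14/9$. Indeed, this ratio exceeds $qu/n$, which suffices unless $q=2$ and $n\in\{3,4\}$. In those cases it equals $14/9$ and $45/28$.

By convexity, $-\log(1-v)\leq4\log(4/3)\,v$ on $[0,1/4]$ and $\log(1+v)\geq2\log(3/2)\,v$ on $[0,1/2]$. Together with $G^u\geq Q^u(1-u\varepsilon)$, these give
$$G\geq Qe^{-1.151\varepsilon}\quad\text{and}\quad(1+x)^{1/n}\geq e^{1.261\varepsilon}.$$
As $\varepsilon\leq3/32$, one has $e^{-2.302\varepsilon}-e^{-2.522\varepsilon}\geq0.22\,\varepsilon(1-2.522\,\varepsilon)\geq\varepsilon/6$. Therefore
$$R^2-2c(c-1)\geq Q^2\big(e^{-2.302\varepsilon}-\varepsilon/6\big)\geq Q^2(1+x)^{-2/n}>Q^2/2.$$
In particular $R^2>c^2$. Since $X^2\geq R^2-2c(c-1)$, we get $X^2>Q^2/2>N_1$ and $X^n(1+x)\geq Q^n$. Finally $X\leq G\leq Q-1$ implies $N_1/X^2\geq x$, which proves \eqref{goal}.
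\end{proof}

\begin{lemma}\label{lem:disc}
Let $\nu_r=\lambda_r$ for $r<n$ and let $\nu_n=\lambda_n-y^{n-1}(y-1)/\Pi_n$. If $|y-c|\leq R$, then $|\nu_r(y)|\leq1$ for $0\leq r\leq n$.
\end{lemma}

\begin{proof}
The mean of $|y-q^j|^2$ over $0\leq j<u$ is $|y-c|^2+V\leq G^2$. By the inequality of arithmetic and geometric means, $|\lambda_u(y)|\leq1$.

The factors of $|\lambda_u(y)|$ are the values of $s\mapsto|1+(y-Q)s|$ at the increasing positive points $s=1/(Q-q^j)$. This function is convex and equals $1$ at $s=0$. So once a factor exceeds $1$, all the later ones do. It follows that $|\lambda_r(y)|\leq1$ for all $r\leq u$.

By telescoping,
$$\nu_n(y)=-\sum_{k=1}^u\frac{q^k\,\Pi_k}{\Pi_n}\,y^{u-k}\lambda_k(y).$$
Since $|y|\leq c+R\leq Q$ and $|\lambda_k(y)|\leq1=\lambda_k(Q)$, we obtain
$$|\nu_n(y)|\leq-\nu_n(Q)=\prod_{j=1}^u(1-q^j/Q)^{-1}-1.$$
This is at most $1$, because $q+\dots+q^u\leq Q/2$ in a block which is not exceptional.
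\end{proof}

\begin{theorem}\label{thm:block}
Let $Y\geq1$ and let $f,g:\F_q^{m\times n}\to[0,\infty)$ satisfy $f(A)g(B)\leq Y^{2(n-\rk(A-B))}$ for all $A,B$. If the block is not exceptional, then
$$\sqrt{\E f\cdot\E g}\leq\max\{1,\Psi(Y)\},$$
and this is best possible. If it is exceptional, the inequality holds with the right-hand side multiplied by $4$.
\end{theorem}

\begin{proof}
We may assume that $Y>1$ and that neither function is identically zero. Replacing first $g$ and then $f$ by the largest function allowed, we may assume that both are positive. Then $f=Y^{2\varphi}$ and $g=Y^{2\psi}$ for an admissible pair, and $\E f\cdot\E g=Z(Y)$. The pairs $(\lfloor\varphi+s\rfloor,\lceil\psi-s\rceil)$ are admissible, and their average over $s\in[0,1)$ is $(\varphi,\psi)$. As $Z(Y)$ is convex in the pair, we may assume that $\varphi$ and $\psi$ are integer-valued.

Suppose that $\varphi(A_0)+\psi(B_0)=n$ for some $A_0,B_0$. Adding the admissibility conditions at $(A,B_0)$ and $(A_0,B)$ gives
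$$\varphi(A)+\psi(B)\leq n-\rk(A-B_0)-\rk(A_0-B).$$
Hence $Z(Y)\leq\Psi(Y)^2$.

Suppose now that $\max\varphi+\max\psi\leq n-1$. If $n=1$, then $Z(Y)\leq1$, so let $n\geq2$. The function $Z$ is convex in $\log Y$ and $Z(1)=1$. Thus for every $X>1$
\begin{equation}\label{transfer}
Z(Y)\leq\begin{cases}\max\{1,Z(X)\}&\text{if }Y\leq X,\\ (Y/X)^{2(n-1)}Z(X)&\text{if }Y\geq X.\end{cases}
\end{equation}

If the block is not exceptional, take the disc and the functions $\nu_r$ of Lemma \ref{lem:disc}. Then $\widetilde K_y-K_y$ is divisible by $y^{n-1}(y-1)$. By Lemma \ref{lem:kernel}, Lemma \ref{lem:max} applies with $\eta=1$ and gives $Z(X)\leq1$. We conclude by \eqref{transfer} and Lemma \ref{lem:numbers}. The two pairs given at the start of the section show that the bound is attained.

If the block is exceptional, take the disc $|y|\leq Q$ and $\nu_r=\lambda_r/W$, where
$$W(y)=\prod_{j=0}^{n-1}\frac{Q-q^jy/Q}{Q-q^j}.$$
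The polynomial $W$ has no zeros in the disc, and $|\lambda_r|\leq|\lambda_n|=|W|$ on its boundary. Lemma \ref{lem:max} applies with $X=Q$ and $\eta=1/W(1)>\prod_{j\geq1}(1-2^{-j})>1/4$. So $Z(Q)\leq16$, and we conclude by \eqref{transfer}, since $\Psi(Y)\geq(Y/Q)^n$.
\end{proof}

\section{Anticodes for arbitrary parameters}\label{sec:all}

Let $\MM$ be arbitrary and let $\Psi_i$ be the function $\Psi$ of its $i$th block. For $I\subseteq[\ell]$, let $n_I=\sum_{i\in I}n_i$. For $0\leq r\leq n_I$, let
$$\B(I,r)=\Big\{C\in\MM:\sum_{i\in I}\rk(C_i)\leq r\Big\},\qquad s(I,r)=n_I-2r.$$
The code $\B(I,r)$ is the product of a ball and of full matrix spaces. Its diameter is at most $n-s(I,r)$. Denote by $b(d)$ the largest size of a code $\B(I,r)$ with $s(I,r)\geq n-d$, and let
$$U(d)=q^N\inf_{Y\geq1}\ Y^{d-n}\prod_{i=1}^\ell\max\{1,\Psi_i(Y)\}.$$

\begin{lemma}\label{lem:lower}
For $0\leq d\leq n$ one has $U(d)\leq q^{m_1^2}(n+1)\sqrt\ell\;b(d)$.
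\end{lemma}

\begin{proof}
Let $\tau=n-d$. The case $\tau=0$ is clear, so let $\tau>0$. Let $S_I(r)$ be the number of elements of sum-rank $r$ in the product of the blocks indexed by $I$. For $I=\{i\}$, the ratio $S_I(r+1)/S_I(r)=(Q_i-q^r)(q^{n_i-r}-1)/(q^{r+1}-1)$ is decreasing. Convolution preserves log-concavity, so every $S_I$ is log-concave.

Call $(I,r)$ \emph{extremal at $Y$} if $I$ maximizes $\prod_{i\in I}\Psi_i(Y)$ and, for this $I$, $r$ maximizes $S_I(r)Y^{-2r}$. In that case
\begin{equation}\label{mode}
\prod_{i=1}^\ell\max\{1,\Psi_i(Y)\}=\frac{\sum_kS_I(k)Y^{n_I-2k}}{\prod_{i\in I}Q_i^{n_i}}\leq(n+1)\,Y^{s(I,r)}\,\frac{|\B(I,r)|}{q^N}.
\end{equation}
The pair $(\emptyset,0)$ is extremal at $1$ and has $s=0<\tau$. The pair $([\ell],0)$ has $s=n\geq\tau$. It is extremal at $Y_0=\sqrt\ell\,Q_1$, because $\Psi_i(Y_0)\geq(Y_0/Q_i)^{n_i}\geq1$ and $S_{[\ell]}(1)\leq Y_0^2$. Each pair is extremal on a closed set of values of $Y$. As $[1,Y_0]$ is connected, it contains a $Y$ which has both an extremal pair with $s<\tau$ and one with $s\geq\tau$. Fix this $Y$.

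The extremal pairs at $Y$ are connected by steps of two kinds. First, for fixed $I$ the maximizing values of $r$ form an interval, and changing $r$ by one changes $s$ by two. Second, every maximizing $I$ is obtained from the smallest one by adding indices $i$ with $\Psi_i(Y)=1$, which forces $Y\leq Q_i$. If $(I,r)$ is extremal and $i\notin I$ is such an index, then $S_{I\cup\{i\}}(k)Y^{-2k}$ is non-decreasing for $k\leq r$ and non-increasing for $k\geq r+n_i$. So some $(I\cup\{i\},r')$ with $r\leq r'\leq r+n_i$ is extremal, and $s$ changes by at most $n_i$.

Some step joins a pair with $s<\tau$ to a pair $(I,r)$ with $s(I,r)\geq\tau$. For the latter, $Y^{s(I,r)-\tau}\leq\max\{Y_0,Q_1^{m_1}\}\leq\sqrt\ell\,q^{m_1^2}$. The result follows from \eqref{mode}.
\end{proof}

\begin{theorem}\label{thm:all}
Let $e$ be the number of exceptional blocks of $\MM$, so that $e=0$ if $q>2$. For every $0\leq d\leq n$,
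$$b(d)\leq\alpha(d)\leq4^e\,U(d)\leq4^e\,q^{m_1^2}(n+1)\sqrt\ell\;b(d).$$
In particular, if $e=0$ and $q$ and $m_1$ are fixed, then $\log\alpha(d)=\log b(d)+O(\log\ell)$ as $\ell\to\infty$, uniformly in $d$.
\end{theorem}

\begin{proof}
In view of Lemma \ref{lem:lower}, only the second inequality needs a proof. Fix $Y\geq1$ and let $\Phi_i$ be the bound of Theorem \ref{thm:block} for the $i$th block. We claim that $\E f\cdot\E g\leq\prod_i\Phi_i^2$ whenever $f,g:\MM\to[0,\infty)$ satisfy $f(C)g(D)\leq Y^{2(n-\srk(C-D))}$ for all $C,D$.

Let $\bar f,\bar g$ be the averages of $f,g$ over the first block, and let $C',D'$ belong to the product of the other blocks. Applying Theorem \ref{thm:block} to $g(\cdot,D')$ and a constant multiple of $f(\cdot,C')$, we get
$$\bar f(C')\,\bar g(D')\leq\Phi_1^2\,Y^{2(n-n_1-\srk(C'-D'))}.$$
The claim follows by induction on $\ell$.

If $\Cc$ has diameter at most $d$, the claim applies to $f=g=Y^{n-d}\mathbf 1_\Cc$. It gives $Y^{n-d}|\Cc|\leq q^N\prod_i\Phi_i$, as desired.
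\end{proof}

\begin{example}
In the Hamming metric $\Psi(q-1)=1$, so $\alpha(d)\leq q^n(q-1)^{d-n}$. This is the bound given by Frankl's random walk method \cite{Fra}. For $\MM=(\F_2^{2\times2})^\ell$ one has $\Psi(Y)=(Y^2+9+6Y^{-2})/16$ and $\Psi(\sqrt6)=1$, so $\alpha(d)\leq16^\ell\,6^{d/2-\ell}$. The function $\log\Psi$ is convex in $\log Y$, with slope $5/8$ at $Y=\sqrt6$. Hence this choice of $Y$ attains $U(d)$ for $11\ell/8\leq d\leq2\ell$, and in this range the bound is sharp up to a factor $O(\ell^{3/2})$.
\end{example}

\begin{remark}
Two questions are left open. One is whether the factor $4^e$ can be removed. The other is the exact value of $\alpha(d)$ outside the range of Section \ref{sec:AB}, that is, a full sum-rank analogue of \cite{AK}.
\end{remark}

\end{document}
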